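\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cops and Robber on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ir\v si\v c, Mohar and Wesolek proved that two cops can get arbitrarily close to the robber on a compact hyperbolic manifold. They asked whether a bounded number of cops can catch him on every hyperbolic surface. Georgakopoulos asked whether finitely many cops can get arbitrarily close on every compact Riemannian manifold.

We determine both numbers for every closed Riemannian manifold, with no assumption on curvature or topology. In dimension $n$, two cops are necessary and sufficient to get arbitrarily close to the robber, and $n+1$ cops are necessary and sufficient to catch him.

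Two cops also win on every compact geodesic space whose shortest paths do not branch, and hence for $C^{1,1}$ metrics. This regularity is sharp: for each $\alpha<1$, closed surfaces with $C^{1,\alpha}$ metrics can require arbitrarily many cops.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Mohar~\cite{Mo21,Mo22} carried the game of Cops and Robber over from graphs to compact geodesic spaces. A robber $r$ (he) plays against cops $c_1,\dots,c_k$ (each of them she) on such a space $(X,d)$. The robber fixes all starting positions and an \emph{agility function} $\tau\colon\mathbb N\to\R_+$ with $\sum_j\tau(j)=\infty$. In round $j$ he moves a distance of at most $\tau(j)$, and then each cop does the same. All players know the history of the game. Write $r^j$ and $c_i^j$ for the positions after round $j$. The cops \emph{win} if
\[
 \inf_{i,j} d(c_i^j,r^j)=0,
\]
and they \emph{catch} the robber if $c_i^j=r^j$ for some $i$ and $j$. The least number of cops who can always win is the \emph{cop win number} $c(X)$. The least number who can always catch the robber is the \emph{cop catch number} $c_0(X)$.

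The difference between the two goals goes back to Rado's Lion and Man problem, where Besicovitch found a way for the man to avoid one lion in a disk~\cite{Li86}. Croft~\cite{Croft} treated balls of higher dimension. In the present game the Euclidean $n$-ball has $c=1$ and $c_0=n$, as shown in~\cite{IMW22}, where round spheres and flat tori are also studied.

In general the cop win number can be large. For geodesic surfaces of genus $g$ it is $O(g)$, and it can be as large as $g^{1/2-o(1)}$~\cite{Mo22}. Georgakopoulos~\cite{Geo} constructed a geodesic metric on the $3$-sphere for which it is infinite. In contrast, Ir\v si\v c, Mohar and Wesolek proved the following.

\begin{theorem}[\cite{IMW24}]
\label{thm:IMW}
Every closed hyperbolic manifold $M$, and more generally every closed manifold of constant curvature, satisfies $c(M)=2$.
\end{theorem}

They also showed that $c_0\ge3$ for hyperbolic surfaces, and they obtained the upper bounds $4$, $5$ and $6$ for three families of surfaces glued from regular polygons. Two questions were left open.

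\begin{problem}[\cite{IMW24}]
\label{pr:catch}
Is there a constant bounding $c_0(S)$ for all closed hyperbolic surfaces $S$?
\end{problem}

\begin{problem}[\cite{Geo}]
\label{pr:finite}
Is $c(M)$ finite for every compact Riemannian manifold $M$?
\end{problem}

Our main result removes the curvature assumption from Theorem~\ref{thm:IMW} and determines the cop catch number as well. Manifolds are connected and of positive dimension, \emph{closed} means compact without boundary, and metrics are smooth unless we say otherwise.

\begin{theorem}
\label{thm:main}
If $M$ is a closed Riemannian manifold of dimension $n$, then
\[
 c(M)=2\qquad\text{and}\qquad c_0(M)=n+1.
\]
Moreover, there is a number $T(M)$ such that $n+1$ cops can catch the robber by the end of the first round $j$ with $\tau(1)+\dots+\tau(j)\ge T(M)$.
\end{theorem}

In particular, every closed hyperbolic surface has cop catch number $3$, which answers Problem~\ref{pr:catch}. The bound $c\le2$ needs only that shortest paths do not branch (Theorem~\ref{thm:nonbranching}), so shortest paths must branch in the spaces of large cop win number from~\cite{Geo,Mo22}. The next theorem completes the answer to Problem~\ref{pr:finite} and shows that the remaining hypotheses of Theorem~\ref{thm:main} cannot be dropped.

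\begin{theorem}
\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(a)] Every compact Riemannian manifold with smooth boundary has finite cop catch number.
\item[(b)] For every $k$ there is a compact flat surface $S$ with smooth boundary and $c(S)>k$.
\item[(c)] For every $k$ and every $\alpha\in(0,1)$ there is a closed surface $S$ with a Riemannian metric of class $C^{1,\alpha}$ and $c(S)>k$.
\end{itemize}
\end{theorem}

We build on several earlier ideas. The division of labour in which one cop chases the robber while another obstructs his straight route is from~\cite{IMW24}. The fact that a pursuer who gains nothing forces nearly geodesic motion underlies the work on simple pursuit by Alexander, Bishop and Ghrist~\cite{ABG} and by Yufereva~\cite{Yuf}, who combines it with a compactness argument, as we do. Our strategy for blocking a direction is a variant of classical parallel pursuit (see Pshenichnyi~\cite{Psh}) and is related to the reflection strategy in~\cite[Section~4]{IMW24}. Kuchkarov and Ibragimov~\cite{KI} used Jacobi fields to adapt parallel pursuit to positively curved surfaces.

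The main new step is a strategy by which $n$ cops, starting very near the robber, spread out until only a narrow cone of directions is open to him. He must then stay near a known geodesic for so long that one more cop can cross the manifold and meet him head on.

Section~\ref{sec:prelim} sets up notation and states three technical lemmas, which are proved in Appendix~\ref{ap:proofs}. The cop win number is determined in Section~\ref{sec:win} and the cop catch number in Section~\ref{sec:catch}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:general}.

\section{Preliminaries}
\label{sec:prelim}

A \emph{trajectory} in $X$ is a $1$-Lipschitz map from an interval to $X$. It is an \emph{isometric path} if it preserves distances, and a \emph{geodesic} if it does so locally. For $x\in\R^n\setminus\{0\}$ we write $\hat x=x/|x|$, and we note that $|\hat x-\hat y|\le 2|x-y|/|y|$. For a real number $s$ we write $s_+=\max\{s,0\}$.

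\subsection{Strategies in continuous time}
\label{sec:continuous}

We describe strategies of the cops in continuous time. Such a strategy assigns to each trajectory $r\colon[0,\infty)\to X$ of the robber trajectories $c_i$ of the cops, in such a way that $c_i|_{[0,t]}$ is determined by $r|_{[0,t]}$ for every $t$.

This gives a legal strategy for every agility function. Put $T_j=\tau(1)+\dots+\tau(j)$. Once the robber has moved in round $j$, the cops define $r$ on $[T_{j-1},T_j]$ as a shortest path of constant speed from $r^{j-1}$ to $r^j$, and they move to the points $c_i(T_j)$. If $c_i(t)=r(t)$ at some time $t$, then $c_i$ copies $r$ from then on, so she catches the robber in the round containing $t$.

Suppose that $d(c(t_0),r(t_0))\le\ell$. The cop $c$ can then \emph{follow the robber with delay $\ell$}: she runs along a shortest path to $r(t_0)$, waits there until time $t_0+\ell$, and afterwards plays $c(t)=r(t-\ell)$. Her distance from the robber stays at most $\ell$.

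\subsection{Non-branching spaces}

A geodesic space is \emph{non-branching} if any two isometric paths $[0,\ell]\to X$ that agree on $[0,s]$ for some $s>0$ are equal. Closed Riemannian manifolds are non-branching, because a geodesic is determined by its initial velocity.

Call a trajectory $\gamma\colon[-\eps,D]\to X$ \emph{$(\eps,\delta)$-taut} if
\[
 d(\gamma(t-\eps),\gamma(t))\ge\eps-\delta\qquad\text{for all }t\in[0,D].
\]
The first lemma says that the beginning of a taut trajectory predicts its end.

\begin{lemma}
\label{lem:predict}
Let $X$ be a compact non-branching geodesic space and let $\eps,D>0$. There is $\delta>0$ such that any two $(\eps,\delta)$-taut trajectories $\gamma,\gamma'\colon[-\eps,D]\to X$ that agree on $[-\eps,0]$ satisfy $d(\gamma(D),\gamma'(D))\le\eps$.
\end{lemma}

\subsection{A frame moving with the robber}
\label{sec:frame}

Let $M$ be a closed Riemannian $n$-manifold, with injectivity radius $\inj(M)$. Rescaling the metric does not change $c$ or $c_0$, so we assume that all sectional curvatures lie in $[-1,1]$.

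Given a trajectory $r$, choose a linear isometry $P_0\colon\R^n\to T_{r(0)}M$, and let $P_t\colon\R^n\to T_{r(t)}M$ be its parallel transport along $r$. The \emph{velocity} of the robber is
\[
 u(t)=P_t^{-1}\dot r(t)\in\R^n .
\]
It is defined almost everywhere, it is measurable, and $|u|\le1$. Statements about derivatives are meant almost everywhere. We say that the point $\exp_{r(t)}(P_t\xi)$ has \emph{offset} $\xi\in\R^n$ at time $t$. A cop with offset $0$ has caught the robber.

In Euclidean space a cop with offset $\xi(t)$ has speed $|u+\dot\xi|$. Curvature adds only a term quadratic in the offset, however irregular the robber's trajectory is.

\begin{lemma}
\label{lem:speed}
Let $\xi$ be a Lipschitz curve in $\R^n$ with $|\xi|\le1$ and $|u+\dot\xi|\le1$. Then $c(t)=\exp_{r(t)}(P_t\xi(t))$ is Lipschitz and $|\dot c|\le|u+\dot\xi|+|\xi|^2$. In particular, $c$ is a trajectory whenever
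\begin{equation}
\label{eq:legal}
 |u+\dot\xi|\le 1-|\xi|^2 .
\end{equation}
\end{lemma}

Finally, a robber whose velocity is nearly constant ends up just behind a point that can be named in advance.

\begin{lemma}
\label{lem:stable}
Let $D>0$ and $0<\sigma<\inj(M)/2$. There is $\eta_0>0$, depending only on $M$, $D$ and $\sigma$, with the following property. If $v\in\R^n$ is a unit vector and $\int_0^D|u-v|\,dt\le\eta_0$, then the point $\exp_{r(0)}((D+\sigma)P_0v)$ has at time $D$ an offset $\zeta$ with $|\zeta-\sigma v|\le\sigma/8$.
\end{lemma}

The differential equations in our strategies are measurable in time, and locally bounded and locally Lipschitz in the unknown, uniformly in time. By Carath\'eodory's theorem they have unique maximal solutions. The solution on $[0,t]$ depends only on $u|_{[0,t]}$, as a strategy requires.

\section{Approaching the Robber}
\label{sec:win}

In this section we show that $c(M)=2$ for every closed Riemannian manifold $M$. The upper bound holds in greater generality.

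\begin{theorem}
\label{thm:nonbranching}
If $X$ is a compact non-branching geodesic space, then $c(X)\le2$.
\end{theorem}

\subsection{The lower bound}

As in~\cite{IMW24}, the robber runs straight away from a single cop. He chooses $\tau\equiv h=\inj(M)/4$ and starts at distance $h$ from her. Suppose that their distance before a round is $\ell\ge h$. If $\ell\ge2h$, he stays where he is. Otherwise he prolongs the shortest path from the cop to himself by $h$, which raises the distance to $\ell+h$ because $\ell+h<\inj(M)$. In both cases the distance after the cop's move is at least $h$. Hence $c(M)\ge2$.

\subsection{The upper bound}

\begin{lemma}
\label{lem:approach}
Let $X$ be a compact non-branching geodesic space and let $\eps>0$. From any starting position, two cops can bring one of them within distance $\eps$ of the robber in a time bounded in terms of $X$ and $\eps$.
\end{lemma}

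\begin{proof}
Let $D=\diam(X)>0$ and take $\delta$ from Lemma~\ref{lem:predict}. The cops play in stages, and we reset the clock to $0$ at the start of each stage. Let $\ell=d(c_1(0),r(0))$. If $\ell\le\eps$ we are done, so assume that $\ell>\eps$. Let $\gamma\colon[-\ell,0]\to X$ be an isometric path from $c_1(0)$ to $r(0)$, and extend it by $\gamma(t)=r(t)$ for $t\ge0$.

Cop $c_1$ plays $c_1(t)=\gamma(t-\ell)$. Cop $c_2$ chooses an $(\eps,\delta)$-taut trajectory $\gamma'\colon[-\eps,D]\to X$ that agrees with $\gamma$ on $[-\eps,0]$, runs to $\gamma'(D)$, and waits there. She arrives by time $D$. If there is no such $\gamma'$, she stands still.

A new stage begins at the first time $t\le D$ with $d(c_1(t),r(t))\le\ell-\delta$. If there is no such time, then for all $t\in[0,D]$,
\[
 d(\gamma(t-\eps),\gamma(t))\ge d(\gamma(t-\ell),\gamma(t))-(\ell-\eps)>\eps-\delta .
\]
Thus $\gamma|_{[-\eps,D]}$ is $(\eps,\delta)$-taut. In particular $\gamma'$ exists, and Lemma~\ref{lem:predict} gives $d(c_2(D),r(D))\le\eps$.

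Each new stage lowers $\ell$ by at least $\delta$. So there are at most $D/\delta+1$ stages, each lasting at most $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonbranching}]
The cops apply Lemma~\ref{lem:approach} with $\eps=1,\frac12,\frac13,\dots$ in turn. After each application, the successful cop follows the robber with delay $\eps$ until the current round ends. Her distance from him at the end of that round is at most $\eps$.
\end{proof}

\section{Catching the Robber}
\label{sec:catch}

Throughout this section $M$ is a closed Riemannian $n$-manifold, scaled as in Section~\ref{sec:frame}.

\subsection{The lower bound}

The robber uses the sidestep of Besicovitch and Croft. For hyperbolic manifolds the following bound was observed in~\cite{IMW24}.

\begin{theorem}
\label{thm:lower}
We have $c_0(M)\ge n+1$.
\end{theorem}

\begin{proof}
By compactness there is $h>0$ such that $4h<\inj(M)$ and, for every $z\in M$, the function $d(z,\cdot)^2$ has positive definite Hessian on the ball $B(z,4h)$. Against $n$ cops the robber chooses $\tau\equiv h$ and starts at a point occupied by no cop.

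Suppose that he is at $p$ and no cop is there. For each $i$ let $\gamma_i$ be an isometric path from $p$ to $c_i$, and let $a_i$ be its initial velocity. Choose a unit vector $v\in T_pM$ orthogonal to $a_1,\dots,a_{n-1}$, with the sign for which $v\cdot a_n\le0$. The robber moves to $z=\exp_p(hv)$.

If $d(p,c_i)>2h$, then $d(z,c_i)>h$. Otherwise $\gamma_i$ lies in $B(z,4h)$, so $s\mapsto d(z,\gamma_i(s))^2$ is strictly convex. At $s=0$ this function has value $h^2$ and derivative $-2h\,v\cdot a_i\ge0$, so again $d(z,c_i)>h$. No cop can reach $z$ in this round, and the robber repeats the procedure.
\end{proof}

\subsection{The upper bound}

On a circle two cops catch the robber by moving towards him from both sides, so we may assume that $n\ge2$.

\subsubsection{Blocking a direction}

For $w,a\in\R^n$ with $|w|\le1$ and $|a|=1$, define
\[
 \varphi(w,a)=(w\cdot a)_++1-|w| .
\]
This function is nonnegative, and it is $1$-Lipschitz in $a$. It measures how much a robber with velocity $w$ either moves in the direction $a$ or fails to use his full speed. A nearby cop in the direction $a$ allows him to do very little of either.

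\begin{lemma}
\label{lem:block}
Let $T\ge1$ and $0<\rho\le1/(2T)$. A cop who has offset $\rho a$ at time $0$, where $|a|=1$, has a strategy which ensures that either she catches the robber by time $T$, or
\[
 \int_0^T\varphi(u(t),a)\,dt\le4\rho T^2 .
\]
\end{lemma}

\begin{proof}
The cop keeps the offset $\xi(t)$ given by $\xi(0)=\rho a$ and
\begin{equation}
\label{eq:block}
 \dot\xi=(1-|\xi|^2)w-u,\qquad\text{where } w=u-\varphi(u,\hat\xi)\,\hat\xi .
\end{equation}
Since $|u-(u\cdot\hat\xi)_+\hat\xi|\le|u|$, we have $|w|\le1$. Put $s=|\xi|$. Then $\dot\xi=-\varphi(u,\hat\xi)\hat\xi-s^2w$. Taking the components parallel and orthogonal to $\xi$, we get
\[
 \dot s\le-\varphi(u,\hat\xi)+s^2,\qquad \Big|\frac{d}{dt}\hat\xi\Big|\le s .
\]
For $t\le T$, as long as the solution exists, it follows that $s(t)\le\rho/(1-\rho t)\le2\rho\le1$ and $|\hat\xi(t)-a|\le2\rho t$. In particular \eqref{eq:legal} holds, so the cop's motion is legal.

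As $|\dot\xi|\le2$, either $\xi$ reaches $0$ by time $T$ and the robber is caught, or the solution exists on all of $[0,T]$. In the second case $\int_0^T\varphi(u,\hat\xi)\,dt\le\rho+4\rho^2T\le3\rho$, and therefore $\int_0^T\varphi(u,a)\,dt\le3\rho+\rho T^2\le4\rho T^2$.
\end{proof}

\subsubsection{Spreading out}

Suppose that a cop has offset $\rho x(t)$, where $\rho$ is tiny. Up to an error of order $\rho^2$, condition \eqref{eq:legal} holds as soon as $u\cdot\dot x\le0$. The next lemma concerns only $\R^n$. It shows that under this constraint $n$ cops can move from a common offset to directions which together block all velocities except those near one vector $v$. The robber influences which $v$ arises.

\begin{lemma}
\label{lem:spread}
Let $n\ge2$ and $\eta>0$. There are constants $A,L\ge1$ and $t_1\in(0,n+1]$, depending only on $n$ and $\eta$, with the following property. To every unit vector $a\in\R^n$ and every measurable $u\colon[0,t_1]\to\R^n$ with $|u|\le1$ one can assign Lipschitz curves $x_1,\dots,x_n\colon[0,t_1]\to\R^n$ and a unit vector $v$ such that:
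\begin{itemize}
\item[(i)] $x_i(0)=a$, and $x_i|_{[0,t]}$ depends only on $a$ and $u|_{[0,t]}$;
\item[(ii)] $u\cdot\dot x_i\le0$;
\item[(iii)] $|x_i|\le A$, $|\dot x_i|\le A$ and $|x_i(t_1)|\ge1/A$;
\item[(iv)] with $a_i=\hat x_i(t_1)$, every $w\in\R^n$ with $|w|\le1$ satisfies
\[
 |w-v|\le\eta+L\sum_{i=1}^n\varphi(w,a_i).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta=\min\{\eta/16,1\}$ and $t_1=n+1-\beta$. Choose an orthonormal basis $e_1,\dots,e_n$ with sum $\sqrt n\,a$, and let $b_i=e_i-a/\sqrt n$ be the projection of $e_i$ to $a^\perp$. The vectors $b_i$ span $a^\perp$, their sum is $0$, and $\frac12\le|b_i|\le1$.

\smallskip
\emph{Step 1: making the offsets linearly independent.}
For $t\in[0,1]$ let $j(t)$ be the least index $j$ that maximizes $u(t)\cdot b_j$, and set
\[
 x_i(t)=a+tb_i-\int_0^t b_{j(s)}\,ds .
\]
Then $u\cdot\dot x_i=u\cdot(b_i-b_{j(t)})\le0$, $|\dot x_i|\le2$ and $|x_i|\le3$. At the end of this step $x_i(1)=b_i+m$, where $m=a-z$ for some $z\in a^\perp$ with $|z|\le1$. Thus $m\cdot a=1$ and $|m|\le2$.

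For $p\in\R^n$ let $p^\perp$ be its projection to $a^\perp$. We have $|p^\perp|^2=\sum_i(p\cdot b_i)^2$ and $p\cdot a=p\cdot m+p^\perp\cdot z$. Hence
\begin{equation}
\label{eq:norm}
 |p|\le|p\cdot m|+2\sum_i|p\cdot b_i| .
\end{equation}

\smallskip
\emph{Step 2: making a positive combination of the offsets small.}
For $t\in[1,t_1]$ we set
\[
 y_i=b_i+h_im,\qquad x_i=e^{g_i}y_i ,
\]
where the real functions $h_i,g_i$ satisfy $h_i(1)=1$, $g_i(1)=0$ and
\[
 \dot h_i=-\frac{(u\cdot y_i)^2}{Q},\qquad
 \dot g_i=\frac{(u\cdot m)(u\cdot y_i)}{Q},\qquad
 Q=\sum_{j=1}^n(u\cdot y_j)^2 .
\]
At times when $u=0$ we use $\dot h_i=-1/n$ and $\dot g_i=0$ instead.

Let $H=\sum_ih_i$, so that $\sum_iy_i=Hm$. If $H>0$, the span of the $y_i$ contains $m$ and all $b_i$, so it is $\R^n$, and $Q>0$ for $u\ne0$. The right-hand sides depend on $u\ne0$ only through $\hat u$. They are therefore locally Lipschitz in $(h_1,\dots,h_n)$ on $\{H>0\}$, uniformly in $u$. Along a solution, $\dot H=-1$ and $-1\le\dot h_i\le0$. So up to time $t_1$ we have
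\[
 H\ge\beta,\qquad 1-n\le h_i\le1 .
\]
These inequalities define a compact subset of $\{H>0\}$. Hence the solution exists on $[1,t_1]$, and $H(t_1)=\beta$.

Property (i) holds by construction, and (ii) holds because
\[
 u\cdot\dot x_i=e^{g_i}\big(\dot g_i\,(u\cdot y_i)+\dot h_i\,(u\cdot m)\big)=0 .
\]
For (iii), note that $H|u\cdot m|=|\sum_ju\cdot y_j|\le\sqrt{nQ}$, which gives $|\dot g_i|\le\sqrt n/\beta$. Also $|y_i|\le2n$ and $|\dot y_i|\le2$. From $b_i=y_i-(y_i\cdot a)m$ we get $|y_i|\ge|b_i|/3\ge1/6$. So (iii) holds for some $A=A(n,\eta)$.

\smallskip
\emph{Step 3: the remaining direction.}
From now on $h_i$ and $y_i$ denote the values at time $t_1$, so $a_i=\hat y_i$. Up to scaling, the only linear relation among $m,b_1,\dots,b_n$ is $\sum_ib_i=0$. Since $\sum_i(h_i-\beta/n)=0$, there is a vector $V$ with
\[
 V\cdot m=-1,\qquad V\cdot b_i=h_i-\beta/n\quad(1\le i\le n).
\]
Then $V\ne0$ and $V\cdot y_i=-\beta/n$, and $|V|\le1+2n^2$ by \eqref{eq:norm}. We take $v=\hat V$.

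Let $|w|\le1$. Put $\mu=-w\cdot m$ and $E=\sum_i(w\cdot y_i)_+$. We have $|\mu|\le2$ and $\sum_iw\cdot y_i=-\beta\mu$, so
\[
 (-\mu)_+\le E/\beta,\qquad \sum_i|w\cdot y_i|=2E+\beta\mu\le2E+2\beta .
\]
The vector $p=w-\mu V$ satisfies $p\cdot m=0$ and $p\cdot b_i=p\cdot y_i=w\cdot y_i+\mu\beta/n$. By \eqref{eq:norm}, $|p|\le4E+8\beta$. Since $\big||\mu V|-1\big|\le|p|+1-|w|$, we obtain
\begin{align*}
 |w-v|&\le|p|+\big||\mu V|-1\big|+2(-\mu)_+|V|\\
 &\le16\beta+(1-|w|)+\big(8+2|V|/\beta\big)E .
\end{align*}
Finally $E\le2n\sum_i(w\cdot a_i)_+$, so (iv) holds with $L=2n\big(8+(2+4n^2)/\beta\big)$.
\end{proof}

\subsubsection{The strategy of $n+1$ cops}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:win} and Theorem~\ref{thm:lower}, it remains to show that $n+1$ cops catch the robber in bounded time when $n\ge2$. Let
\[
 D=\diam(M),\qquad T=D+1,\qquad \sigma=\min\{\inj(M)/3,\,1/20\}.
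\]
Take $\eta_0\le1/4$ from Lemma~\ref{lem:stable}. Take $A$, $L$ and $t_1$ from Lemma~\ref{lem:spread} with $\eta=\eta_0/(2T)$. Finally, choose $\eps>0$ so small that
\begin{equation}
\label{eq:eps}
 nL\big(8AT^2+20(n+1)A^3T\big)\eps\le\eta_0/2 .
\end{equation}
This implies $10(n+1)A^3\eps<1$ and $2A\eps\le1/(2T)$. All these constants depend only on $M$. The strategy has three phases, and we reset the clock at the start of each. Suppose for a contradiction that the robber is not caught during them.

\smallskip
\emph{Phase 1: gathering.}
Two cops use Lemma~\ref{lem:approach}, and the one who gets within distance $\eps$ follows the robber with delay $\eps$ from then on. Two of the remaining cops do the same, and so on. This can be done $n$ times. After a further time $\eps$ there are $n$ cops, say $c_1,\dots,c_n$, at the same point $r(t-\eps)$. We now choose the frame $P_0$. These cops have a common offset $\rho a$ with $|a|=1$ and $0<\rho\le\eps$.

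\smallskip
\emph{Phase 2: spreading out.}
Let $x_1,\dots,x_n$ be the curves that Lemma~\ref{lem:spread} assigns to $a$ and the robber's velocity $u$. Put $\kappa=5A^2\rho^2<1$. For $0\le t\le t_1$ and $i\le n$, cop $c_i$ keeps the offset
\[
 \xi_i(t)=\rho x_i(t)-\kappa\int_0^t(u+\rho\dot x_i)\,ds .
\]
By (ii) and (iii), $|u+\rho\dot x_i|\le\sqrt{1+A^2\rho^2}\le1+A^2\rho^2\le2$. Hence
\begin{equation}
\label{eq:error}
 |\xi_i-\rho x_i|\le10(n+1)A^2\rho^2<\rho/A ,
\end{equation}
and so $|\xi_i|\le2A\rho$. The motion is legal by Lemma~\ref{lem:speed}, because
\[
 |u+\dot\xi_i|=(1-\kappa)|u+\rho\dot x_i|\le(1-5A^2\rho^2)(1+A^2\rho^2)\le1-4A^2\rho^2\le1-|\xi_i|^2 .
\]
At time $t_1$ the cops know the vectors $a_1,\dots,a_n$ and $v$ of Lemma~\ref{lem:spread}. By (iii) and \eqref{eq:error}, cop $c_i$ then has a nonzero offset of length at most $2A\eps$, whose direction is within $20(n+1)A^3\eps$ of $a_i$.

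\smallskip
\emph{Phase 3: intercepting.}
We keep the parallel frame, so $P_0$ now denotes the frame at the end of Phase~2. Each of $c_1,\dots,c_n$ uses Lemma~\ref{lem:block} on $[0,T]$. As the robber is not caught,
\[
 \int_0^T\varphi(u,a_i)\,dt\le\big(8AT^2+20(n+1)A^3T\big)\eps\qquad(1\le i\le n).
\]
Integrating (iv) with $w=u(t)$ and using \eqref{eq:eps}, we get
\begin{equation}
\label{eq:straight}
 \int_0^T|u-v|\,dt\le\eta T+\eta_0/2=\eta_0 .
\end{equation}

Meanwhile $c_{n+1}$ runs to the point $\exp_{r(0)}((D+\sigma)P_0v)$ and waits there until time $D$. By \eqref{eq:straight} and Lemma~\ref{lem:stable}, at time $D$ she has an offset $\zeta$ with $0<|\zeta|\le2\sigma$ and $|\hat\zeta-v|\le1/4$. She now uses Lemma~\ref{lem:block} for one unit of time, which gives
\[
 \int_D^{D+1}\varphi(u,\hat\zeta)\,dt\le8\sigma\le\tfrac25 .
\]
On the other hand,
\[
 \varphi(u,\hat\zeta)\ge u\cdot\hat\zeta\ge1-|u-\hat\zeta|\ge\tfrac34-|u-v| .
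\]
By \eqref{eq:straight} the same integral is at least $\frac34-\eta_0\ge\frac12$, a contradiction.

So the robber is caught. The duration of each phase is bounded in terms of $M$, and the last assertion of the theorem follows from Section~\ref{sec:continuous}.
\end{proof}

\section{Generalizations}
\label{sec:general}

Theorem~\ref{thm:nonbranching} applies to many spaces that are not smooth. Alexandrov spaces of curvature bounded below are non-branching~\cite[Chapter~10]{BBI}. For a $C^1$ Riemannian metric, isometric paths solve the geodesic equation (see~\cite[Section~2.1]{SS}). If the metric is $C^{1,1}$, this equation has locally Lipschitz coefficients, so its solutions do not branch.

\begin{corollary}
If $X$ is a compact Alexandrov space of curvature bounded below, or a closed manifold with a $C^{1,1}$ Riemannian metric, then $c(X)\le2$.
\end{corollary}

The rest of this section proves Theorem~\ref{thm:sharp}.

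\subsection{Manifolds with boundary}

Shortest paths can branch at a boundary, so Lemma~\ref{lem:approach} is not available. Instead we use enough cops to surround the robber wherever he is.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Extend the given $n$-manifold $M$ to a closed Riemannian $n$-manifold $N$. On an outer collar $\partial M\times[0,y_0)$ the metric has the form $dy^2+g_y$, where $y$ is the distance from $M$ and $g_0\le(1+Cy)^2g_y$ for some constant $C$. After enlarging the metric by a constant factor we may assume that $y_0>1$, that $C\le1$, and that the sectional curvatures of $N$ lie in $[-1,1]$.

Let $\pi$ be the identity on $M$ and the projection to $\partial M$ on the collar. Offsets are taken in $N$. If $|u+\dot\xi|\le1-2|\xi|$, then by Lemma~\ref{lem:speed} the curve $\pi(\exp_{r(t)}(P_t\xi(t)))$ has speed at most $(1+|\xi|)(1-|\xi|)\le1$. So a cop in $M$ can follow it, and she catches the robber if $\xi$ reaches $0$.

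Let $\theta=1/(12n)$ and $0<\rho<\min\{\theta/(16n),\inj(N)/2\}$. Let $a_1,\dots,a_{2n}$ be the standard basis vectors of $\R^n$ and their negatives. By compactness, a sufficiently dense finite subset $Z$ of the closed $\rho$-neighbourhood of $M$ has the following property: for every position of the robber, every frame and every $i$, some point of $Z$ has an offset $\xi_i$ with $|\xi_i-\rho a_i|\le\theta\rho/2$. Then $|\xi_i|\le2\rho$ and $|\hat\xi_i-a_i|\le\theta$.

We send one cop to $\pi(z)$ for each $z\in Z$. When all have arrived, we reset the clock and select $2n$ cops with offsets $\xi_i$ as above. They use equation \eqref{eq:block} with the factor $1-2|\xi|$ in place of $1-|\xi|^2$. With $s_i=|\xi_i|$, the computation in Lemma~\ref{lem:block} gives
\[
 \dot s_i\le-\varphi(u,\hat\xi_i)+2s_i,\qquad\Big|\frac d{dt}\hat\xi_i\Big|\le2 .
\]
Suppose that no $\xi_i$ reaches $0$ by time $\theta$. On $[0,\theta]$ we have $s_i\le3\rho$ and $|\hat\xi_i-a_i|\le3\theta$. Since $\sum_i\varphi(u,a_i)\ge|u|+(1-|u|)=1$, it follows that
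\[
 \sum_i\dot s_i\le-1+6n\theta+12n\rho\le-\tfrac14 .
\]
This is impossible, because $\sum_is_i(0)\le4n\rho<\theta/4$. Hence $c_0(M)\le|Z|$.
\end{proof}

\subsection{Branching geodesics}

We now show that two closed geodesics sharing an arc can give the robber enough choices to evade any number of cops in a suitable finite cover.

\begin{lemma}
\label{lem:escape}
Let $Y$ be a compact, locally $\CAT(0)$ geodesic space whose fundamental group $\Gamma$ is word-hyperbolic and residually finite. Suppose that $U,W\colon[0,\lambda]\to Y$ are distinct loops at a point $p$ such that every concatenation of copies of $U$ and $W$ is a geodesic. Then for every $k$ there is a finite cover $Y'$ of $Y$ with $c(Y')>k$.
\end{lemma}

\begin{proof}
We use the following standard facts from~\cite[Chapters I.8, II.1, II.4 and III.H]{BH}. The universal cover $\widetilde Y$ is a proper $\CAT(0)$ space. Its geodesics are therefore isometric paths, and they are determined by their endpoints. It is quasi-isometric to $\Gamma$ and hence Gromov hyperbolic: there is $\delta>0$ such that the products $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$ satisfy
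\begin{equation}
\label{eq:gromov}
 (y|z)_x\ge\min\{(y|w)_x,(w|z)_x\}-\delta\qquad\text{for all }w,x,y,z\in\widetilde Y.
\end{equation}

Let $\Lambda\subset\widetilde Y$ be the fibre over $p$, and let $N$ be the number of points of $\Lambda$ within distance $4\delta$ of a given point of $\Lambda$. Choose $m$ with $2^m>kN$ and put $\ell=m\lambda$. From any $x\in\Lambda$, the $2^m$ words of length $m$ in $U,W$ lift to distinct isometric paths of length $\ell$. Their $2^m$ endpoints are distinct points of $\Lambda$, which we call the \emph{exits} of $x$. A point $c$ \emph{spoils} an exit $e$ of $x$ if $(c|e)_x\ge\ell-\delta$. By \eqref{eq:gromov}, two exits spoiled by the same point are within distance $4\delta$ of each other. So any $k$ points leave some exit unspoiled.

Fix a compact set whose translates under $\Gamma$ cover $\widetilde Y$. Only finitely many nontrivial elements of $\Gamma$ move some point of this set by at most $10\ell$. Let $\Gamma'$ be a normal subgroup of finite index that contains none of them, and let $Y'=\widetilde Y/\Gamma'$. By normality, any two lifts of a point of $Y'$ are more than $10\ell$ apart.

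The robber chooses $\tau\equiv\ell$ and plays with a lift of his position that lies in $\Lambda$. He starts all $k$ cops at the image of a point at distance $3\ell$ from this lift, so that all their lifts are at distance at least $3\ell$. We follow each lift of each cop through the game by lifting a shortest path for each of her moves.

Initially all lifts of cops are unmarked. At the start of a round, the robber, standing at $x$, marks every unmarked lift within distance $5\ell$ of $x$. There are at most $k$ of these. He moves to an exit of $x$ that none of these newly marked lifts spoils.

A lift that remains unmarked is at distance more than $5\ell-2\ell=3\ell$ from him after the round. So if a lift is marked at the point $c$ while the robber is at $x$, then $d(c,x)\ge3\ell$. Let $e$ be the exit he chooses, and let $y$ be his position $j\ge1$ rounds after leaving $x$. His route from $x$ through $e$ to $y$ is isometric, so $d(x,y)=j\ell$ and $(y|e)_x=\ell$. Since $(c|e)_x<\ell-\delta$, inequality \eqref{eq:gromov} forces $(c|y)_x<\ell$. Thus
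\[
 d(c,y)=d(c,x)+j\ell-2(c|y)_x>(j+1)\ell .
\]
In these $j$ rounds the lift has moved at most $j\ell$. Hence all lifts of all cops stay at distance more than $\ell$ from the robber, and the same holds for the cops in $Y'$.
\end{proof}

For part (c) we use a metric of the type known from Hartman's and Wintner's work on geodesics in low regularity; see~\cite{SS}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b) and (c)]
For (b) let $f(y)=1+y$. For (c) let $f\colon[0,\infty)\to[1,\infty)$ be convex and smooth on $(0,\infty)$, with $f(y)=1+y^{1+\alpha}$ near $0$ and $f'(y)=1$ for $y\ge1$. In both cases
\begin{equation}
\label{eq:finite}
 \int_0^1\frac{dy}{\sqrt{1-f(y)^{-2}}}<\infty ;
\end{equation}
this is where $\alpha<1$ is used.

Give $[0,\infty)\times\R/2\pi\mathbb Z$ the metric $dy^2+f(y)^2d\theta^2$. The part $y\ge1$ is the exterior of a Euclidean disk, with polar coordinates $(f(y),\theta)$. Discard everything outside a large axis-parallel square centred at the origin, and identify opposite sides of the square. The result is a torus with one boundary circle $y=0$.

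For (b) let $Y$ be this surface, which is flat. For (c) let $Y$ be its double, a closed surface of genus $2$. Near $y=0$ the metric of the double is given by the same formula with $f$ extended evenly, so it is of class $C^{1,\alpha}$. The fundamental group of $Y$ is free or a surface group of genus $2$, so it is word-hyperbolic and residually finite.

Alexander and Bishop~\cite{AB} proved that a warped product of complete $\CAT(0)$ spaces with a positive convex warping function is $\CAT(0)$. Applied to the base $[0,\infty)$ or $\R$ and the fibre $\R$, this shows that $Y$ is locally $\CAT(0)$.

The locally defined $C^1$ functions $\theta\pm\int_0^y\sqrt{1-f^{-2}}$ have gradients of length $1$. They are locally $1$-Lipschitz and increase at unit rate along their gradient curves
\begin{equation}
\label{eq:clairaut}
 \dot\theta=f^{-2},\qquad\dot y=\pm\sqrt{1-f^{-2}} ,
\end{equation}
so these curves are geodesics. The circle $C_0=\{y=0\}$, traversed with $\theta$ increasing, solves \eqref{eq:clairaut} for both signs. In the Euclidean part the solutions run along lines at distance $1$ from the origin.

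Consider the horizontal line at height $-1$, traversed from left to right. Its part outside the disk gives one segment in $Y$, which leaves the disk as a solution with the sign $+$ and returns to it as a solution with the sign $-$. Prolong both ends according to \eqref{eq:clairaut}. By \eqref{eq:finite}, both reach $C_0$ in finite time. We obtain an arc that departs from $C_0$ and returns to $C_0$.

Choose $p\in C_0$ different from the ends of this arc. Let $C_1$ be the loop at $p$ that follows $C_0$, then the arc, and then $C_0$ again. Near each of the two junctions it solves \eqref{eq:clairaut} with a fixed sign, so it is a geodesic. It begins and ends with arcs of $C_0$, so every concatenation of copies of $C_0$ and $C_1$ is a geodesic. The loops $U=C_0C_1$ and $W=C_1C_0$ have the same length. They are distinct, because they first leave the circle at different times. Lemma~\ref{lem:escape} now gives the required surface as a finite cover of $Y$.
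\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

Mohar's conjecture that $c(S)=O(\sqrt g)$ for geodesic surfaces of genus $g$ (see~\cite{IMW24,Mo22}) holds with the bound $2$ whenever $S$ is non-branching. Our results do not settle it for general geodesic surfaces. They also give no bound for graphs by smoothing, since the time needed in Lemma~\ref{lem:approach} depends on the space. It would be interesting to find good estimates for $T(M)$ in terms of the dimension, the diameter and a bound on the curvature.

The proof that $n+1$ cops catch the robber uses a two-sided curvature bound, while two cops can approach him under much weaker assumptions. Is $c_0(X)\le n+1$ for every compact $n$-dimensional Alexandrov space $X$ of curvature bounded below?

\appendix
\section{Proofs of technical lemmas}
\label{ap:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:predict}]
Suppose that there is a counterexample for each $\delta=1/j$. By the Arzel\`a--Ascoli theorem, a subsequence of these pairs converges uniformly. The limits $\gamma,\gamma'$ are $(\eps,0)$-taut trajectories that agree on $[-\eps,0]$ and satisfy $d(\gamma(D),\gamma'(D))\ge\eps$. Being $1$-Lipschitz and $(\eps,0)$-taut, they are isometric on every interval of length $\eps$.

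Suppose that they agree on $[-\eps,s]$, where $0\le s<D$, and put $t=\min\{s+\eps/2,D\}$. Their restrictions to $[t-\eps,t]$ are isometric paths that agree on an initial interval of length at least $\eps/2$. Since $X$ is non-branching, these restrictions are equal. After finitely many such steps we get $\gamma(D)=\gamma'(D)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:speed}]
The curve $t\mapsto P_t\xi(t)$ in $TM$ is locally Lipschitz, and its covariant derivative along $r$ is $P_t\dot\xi(t)$. So $c$ is locally Lipschitz. By the usual formula for the differential of $\exp\colon TM\to M$, for almost every $t$ we have $\dot c(t)=J(1)$, where $J$ is the Jacobi field along $s\mapsto\exp_{r(t)}(sP_t\xi(t))$ with $J(0)=P_tu(t)$ and $J'(0)=P_t\dot\xi(t)$.

Fix such a $t$. Transport the frame $P_t$ along this geodesic, and use it to regard $J$ as a function $[0,1]\to\R^n$. The Jacobi equation and the curvature bound give $|J''|\le|\xi|^2|J|$. By Taylor's formula,
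\[
 J(s)=(1-s)u+s(u+\dot\xi)+\int_0^s(s-s')J''(s')\,ds' .
\]
Let $K=\max_{[0,1]}|J|$. Since $|u|$, $|u+\dot\xi|$ and $|\xi|$ are at most $1$, we have $K\le1+K/2$, so $K\le2$. Taking $s=1$ gives
\[
 |J(1)|\le|u+\dot\xi|+\tfrac12K|\xi|^2\le|u+\dot\xi|+|\xi|^2 .
\]
Condition \eqref{eq:legal} implies both hypotheses of the lemma and gives $|\dot c|\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
The orthonormal frame bundle of $M$ is compact, and we embed it in a Euclidean space. The curve $F(t)=(r(t),P_t)$ solves
\[
 \dot F=\sum_{i=1}^nu_i(t)H_i(F),
\]
where $H_1,\dots,H_n$ are the standard horizontal vector fields. These fields are smooth, hence bounded and Lipschitz. Let $G$ be the solution with the same initial value and with the constant $v$ in place of $u$. It consists of the geodesic $t\mapsto\exp_{r(0)}(tP_0v)$ together with a parallel frame along it. Gr\"onwall's inequality gives
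\[
 |F(D)-G(D)|\le C\int_0^D|u-v|\,dt ,
\]
where $C$ depends only on $M$ and $D$.

The map $\Phi((p,P),q)=P^{-1}\exp_p^{-1}(q)$ is defined and uniformly continuous on the compact set where $d(p,q)\le2\sigma$. For $q=\exp_{r(0)}((D+\sigma)P_0v)$ we have $\Phi(G(D),q)=\sigma v$. So if $\eta_0$ is small enough, then $d(r(D),q)\le2\sigma$, and $\zeta=\Phi(F(D),q)$ satisfies $|\zeta-\sigma v|\le\sigma/8$.
\end{proof}

\end{document}
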